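\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{The optimal number of monotone edge flips\\ to a $k$-edge-connected orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ito et al.\ proved that an orientation of a $2k$-edge-connected graph $G=(V,E)$ can be made $k$-edge-connected by at most $k|V|^3$ edge flips, none of which decreases the edge-connectivity, and asked whether this bound is tight.
We prove that $k(|V|-1)$ flips suffice and can be found in polynomial time.
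This is best possible for every $k$ and every number of vertices, and it was previously known only for $k\le 3$.
We also determine asymptotically how many flips are needed to raise the edge-connectivity by one.
As a consequence, the edge-flip graph of the $k$-edge-connected orientations of a $(2k+2)$-edge-connected graph has diameter $\Theta(|E|)$.
\end{abstract}

\section{Introduction}

An \emph{orientation} of an undirected graph $G=(V,E)$, in which parallel edges are allowed, assigns a direction to each edge.
Its \emph{edge-connectivity} $\lambda(D)$ is the least number of edges that leave a non-empty proper subset of $V$.
By a theorem of Nash-Williams~\cite{NW}, whose case $k=1$ is due to Robbins~\cite{Robbins}, the graphs having an orientation $D$ with $\lambda(D)\ge k$ are exactly the $2k$-edge-connected ones.

Suppose that we are given a poorly connected orientation and have to repair it one edge at a time.
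A \emph{flip} reverses a single edge, and $D\rightarrow D'$ means that one flip turns $D$ into $D'$.
We call a sequence of flips \emph{monotone} if none of them decreases the edge-connectivity.
Ito et al.~\cite{Ito} proved that, in a $2k$-edge-connected graph, edge-connectivity $k$ can always be reached by a monotone sequence of at most $k|V|^3$ flips.
They left open whether this bound is tight.
Hoppenot and Szigeti~\cite{HS} lowered it to $k(|V|-1)$ for $k\in\{2,3\}$.

Our main theorem gives the optimal bound for all $k$.

\begin{theorem}
\label{thm:main}
Let $k\ge1$, let $G=(V,E)$ be a $2k$-edge-connected graph, and let $D$ be an orientation of $G$ with $\lambda(D)\le k$.
Then one can find in polynomial time orientations $D_1,\dots,D_\ell$ of $G$ with
\[
\ell\le k(|V|-1)
\]
such that $D\rightarrow D_1\rightarrow\dots\rightarrow D_\ell$ and $\lambda(D)\le\lambda(D_1)\le\dots\le\lambda(D_\ell)=k$.
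\end{theorem}

The bound is attained for every $k$ and every $|V|\ge2$.
Take a path, replace each edge by $2k$ parallel edges, and direct all of them toward the same end.
Then $k$ edges must be flipped in each of the $|V|-1$ bundles, even if monotonicity is not required.

Our second result takes the initial edge-connectivity into account.
Here we only require that the edge-connectivity never drop below its initial value.

\begin{theorem}
\label{thm:floor}
Let $0\le p<k$ be integers.
\begin{enumerate}
\item[(a)] Let $D$ be an orientation of a $2k$-edge-connected graph $G=(V,E)$ with $\lambda(D)=p$.
Then one can find in polynomial time a sequence of at most $(k-p/2)(|V|-1)$ flips that makes $D$ $k$-edge-connected and keeps all intermediate orientations $p$-edge-connected.
\item[(b)] For every $n\ge2$, there is such an orientation $D$ on $n$ vertices that differs from every $k$-edge-connected orientation of $G$ in at least $(k-p/2)(n-1)-O(k^2\log n)$ edges.
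\end{enumerate}
\end{theorem}

For $k=p+1$, the sequence in (a) is monotone up to its first $k$-edge-connected orientation.
Thus $(p/2+1)(|V|-1)$ monotone flips raise the edge-connectivity from $p$ to $p+1$, and the coefficient $p/2+1$ cannot be improved.
The bound in~\cite{Ito} for this step is $|V|^3$.

The third result concerns the \emph{edge-flip graph} $\GG_k(G)$.
Its vertices are the $k$-edge-connected orientations of $G$, and two of them are adjacent when they differ by one flip.
For $(2k+2)$-edge-connected $G$, Ito et al.~\cite{Ito} showed that $\GG_k(G)$ is connected and has diameter $O(k|V|^3+|E|^2)$.
We determine the diameter up to an absolute constant factor.

\begin{theorem}
\label{thm:diam}
Let $k\ge1$, and let $G=(V,E)$ be $(2k+2)$-edge-connected.
Then the diameter of $\GG_k(G)$ is at least $|E|$ and at most $|E|+(k+2)(|V|-1)<\frac52|E|$.
\end{theorem}

\subsection*{Related Work}

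The closest result to Theorem~\ref{thm:main} is that of Hoppenot and Szigeti~\cite{HS}.
They deduce from a theorem of Dalmazzo~\cite{Dalmazzo} that some set $F$ of at most $k(|V|-1)$ edges can be reversed to give a $k$-edge-connected orientation.
For $k\ge2$, they prove that edges of any such $F$ can be flipped monotonically until the edge-connectivity is at least $\lfloor (k+3)/2\rfloor$.
They also show that, already for $k=4$, it can happen that no edge of a given $F$ can be flipped without a loss.
Hence the set of flipped edges has to be chosen together with their order.
M\"uhlenthaler, Peyrille, and Szigeti~\cite{MPS} extended the theorem of Ito et al.\ to hypergraphs, with the same cubic bound.

For $3$-edge-connected $G$, the connectedness of $\GG_1(G)$ goes back to Greene and Zaslavsky~\cite{GZ}; see also Fukuda, Prodon, and Sakuma~\cite{FPS}.
Kobayashi~\cite{Kobayashi} recently proved for every $k$ that $\GG_k(G)$ is non-empty and connected if and only if $G$ is $(2k+1)$-edge-connected.
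Theorem~\ref{thm:diam} is about distances, and it keeps the stronger hypothesis of~\cite{Ito}.

Our proof combines several classical ideas.
Alternately deleting edges and splitting off vertices is the method behind Mader's construction of all $k$-edge-connected directed graphs~\cite{Mader82}.
Rounding the all-$\frac12$ vector of a submodular flow polyhedron is Frank's way of proving Nash-Williams' theorem~\cite{Frank93}.
Sparsification by successive maximal forests is taken from Nagamochi and Ibaraki~\cite{NI}.
Reversing a path edge by edge, at the temporary expense of one unit in each cut, is used in~\cite{Ito}.
Lemma~\ref{lem:cycle} below is a variant for cycles of Mader's theorem on removable paths~\cite{Mader81}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the known theorems that we use.
Section~\ref{sec:diam} derives Theorem~\ref{thm:diam} from Theorem~\ref{thm:floor}(a).
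Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:floor}(a) along the way.
Section~\ref{sec:lower} proves Theorem~\ref{thm:floor}(b), and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs, Cuts, and Trails}

Throughout, $G=(V,E)$ is a loopless graph with $n:=|V|\ge2$.
Running times are measured in terms of $|V|+|E|$.
For $X\subseteq V$, let $\delta_G(X)$ be the number of edges with exactly one endpoint in $X$.
For a directed graph $D$, let $\Delta^+_D(X)$ and $\Delta^-_D(X)$ be the sets of edges leaving and entering $X$, and let $\delta^+_D(X)$ and $\delta^-_D(X)$ be their sizes.
We say that $D$ is \emph{$q$-edge-connected} if $\lambda(D)\ge q$.
The subgraph induced by $X$ is $D[X]$.
A set $X$ \emph{splits} $Y$ if both $Y\cap X$ and $Y-X$ are non-empty.

Since $\delta^+_D(X)=\delta^-_D(V-X)$, the value $\lambda(D)$ is the minimum of $\delta^+_D(X)$ and $\delta^-_D(X)$ over the non-empty sets $X$ that avoid any one fixed vertex.
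A flip changes $\lambda(D)$ by at most one.
The submodularity of $\delta^+_D$ gives the following standard fact, which also holds for $\delta^-_D$.

\begin{lemma}
\label{lem:uncross}
Let $D$ be $q$-edge-connected, and let $\delta^+_D(X)=\delta^+_D(Y)=q$.
If $X\cap Y\neq\emptyset$ and $X\cup Y\ne V$, then $\delta^+_D(X\cap Y)=\delta^+_D(X\cup Y)=q$.
\end{lemma}

A \emph{trail} $P$ is a non-empty sequence of distinct directed edges in which the head of each edge is the tail of the next.
Its number of edges is $|P|$.
Its \emph{ends} are its first and last vertices, and it is \emph{closed} if they coincide.
Its \emph{inner vertices} are the heads of all its edges except the last.
A \emph{subtrail} consists of consecutive edges.
If $D'$ arises from $D$ by reversing a trail from $a$ to $b$, then
\begin{equation}
\label{eq:reverse}
\delta^+_{D'}(X)=\delta^+_D(X)-\chi_X(a)+\chi_X(b),\qquad
\delta^-_{D'}(X)=\delta^-_D(X)+\chi_X(a)-\chi_X(b),
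\end{equation}
where $\chi_X$ is the indicator function of $X$.

\subsection{Known Theorems}

A directed graph is \emph{minimally} $q$-edge-connected if it is $q$-edge-connected and loses this property when any edge is deleted.
To \emph{split off} a vertex $v$ whose in-degree equals its out-degree, we pair the edges entering $v$ with those leaving $v$, replace each pair $(u,v),(v,w)$ by an edge $(u,w)$, and delete $v$.
This may create loops.
By convention, a one-vertex graph is $q$-edge-connected for all $q$.

\begin{theorem}[Mader~\cite{Mader74,Mader82}]
\label{thm:mader}
Let $H$ be a minimally $q$-edge-connected directed graph with at least two vertices.
\begin{enumerate}
\item[(a)] Some vertex of $H$ has in-degree and out-degree $q$.
\item[(b)] Every such vertex can be split off so that the resulting graph is $q$-edge-connected.
\end{enumerate}
\end{theorem}

The splitting can be found in polynomial time; see~\cite{FrankBook}.
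In (a), we can avoid any prescribed vertex $r$.
This is trivial for $q=0$.
For $q\ge1$, apply (a) to two copies of $H$ glued at $r$, which form a minimally $q$-edge-connected graph in which $r$ has in-degree at least $2q$.

\begin{theorem}[Edmonds and Giles~\cite{EG}]
\label{thm:EG}
Let $T=(V,A)$ be a directed graph, and let $f$ be an integer-valued submodular function on the subsets of $V$.
Then all vertices of the polytope
\[
\bigl\{z\in[0,1]^A \bigm| z(\Delta^+_T(X))-z(\Delta^-_T(X))\le f(X)\text{ for all }\emptyset\ne X\subsetneq V\bigr\}
\]
are integral.
\end{theorem}

We apply this with $f(X)=\delta^+_D(X)-k$.
In this case, an integral point of minimum linear cost can be found in polynomial time~\cite{Frank82}.

\section{Proof of Theorem~\ref{thm:diam}}
\label{sec:diam}

We first show that one spare unit of edge-connectivity at both ends makes detours unnecessary.

\begin{lemma}
\label{lem:direct}
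Let $D'$ and $D''$ be $(k+1)$-edge-connected orientations of $G$.
Then their distance in $\GG_k(G)$ is the number of edges on which they differ.
\end{lemma}

\begin{proof}
Starting from $D=D'$, we keep $D$ $k$-edge-connected, and we keep a vertex $u$ that lies in no set $X$ with $\delta^+_D(X)=k$.
Initially, $u$ is arbitrary.
Let $F\ne\emptyset$ be the set of edges of $D$ that are directed differently in $D''$, and let $W$ be the union of all sets $X$ with $\delta^+_D(X)=k$.

We claim that some edge $(a,b)\in F$ has $a\notin W$.
This is clear if $W=\emptyset$.
Otherwise, the maximal sets $X$ with $\delta^+_D(X)=k$ partition $W$, by Lemma~\ref{lem:uncross} and $u\notin W$.
As $\delta^+_{D''}(X)>k$, more edges of $F$ enter each of these sets than leave it.
Summing over them, we see that an edge of $F$ enters $W$, which proves the claim.

Flip $(a,b)$.
Only sets containing $a$ can lose a leaving edge, so $D$ stays $k$-edge-connected.
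A proper subset containing $b$ either contains $a$ and is unaffected, or gains a leaving edge.
In both cases, it now has at least $k+1$ leaving edges.
Hence we can continue with $u=b$ and a smaller $F$.
\end{proof}

Let $D_1$ and $D_2$ be vertices of $\GG_k(G)$.
By Theorem~\ref{thm:floor}(a), each is within distance $(k/2+1)(n-1)$ of a $(k+1)$-edge-connected orientation.
By Lemma~\ref{lem:direct}, these two orientations are within distance $|E|$ of each other.
This gives the upper bound, and $(k+2)(n-1)<\frac32|E|$ follows from $|E|\ge(k+1)n$.
For the lower bound, take a $k$-edge-connected orientation and the orientation obtained by reversing all its edges.
\qed

\section{Proof of the Main Theorem (Theorem~\ref{thm:main})}
\label{sec:main}

Throughout this section, $p$ and $k$ are integers with $0\le p<k$.
In a $p$-edge-connected directed graph $H$, we call a non-empty proper vertex set $X$ \emph{tight} if $\min\{\delta^+_H(X),\delta^-_H(X)\}=p$.
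A vertex $y$ is tight if $\{y\}$ is.

\subsection{Proof Outline}
\label{sec:outline}

We decompose the orientation into trails and select the trails to reverse by a single submodular flow computation.
The decomposition comes with an order in which the selected trails can be flipped without going below $p$.
This proves Theorem~\ref{thm:floor}(a), but the edge-connectivity may rise and fall again along the way.

To obtain monotonicity, we hold the edge-connectivity at exactly $p$ for as long as possible.
If some vertex $y$ is tight, we do so by postponing the trails that end at $y$.
These trails have a common end, and this allows us to flip them monotonically afterwards.

If no vertex is tight, we make one tight by extra flips on one side of a minimum cut.
Many extra flips are needed only if that side contains many directed cycles.
Directed cycles, in turn, reduce the number of flips required later, because they are already balanced across every cut.
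The extra flips on one side are paid for by the cycles on the other side.

To state this precisely, call an edge set $C$ a \emph{reserve of value $t$} if it is the union of $t$ edge-disjoint directed cycles and contains $2(k-p)$ pairwise disjoint forests with $2t$ edges in total.
Forests are meant in the undirected sense and may be empty.
In particular, $\emptyset$ is a reserve of value $0$.

\begin{proposition}
\label{prop:flip}
Let $D$ be an orientation of a $2k$-edge-connected graph $G$ with $\lambda(D)=p$.
Let $C$ be a given reserve of value $t$ such that $D-C$ is $p$-edge-connected.
Then one can find in polynomial time a sequence of at most
\[
(k-p/2)(n-1)-t
\]
flips that makes $D$ $k$-edge-connected and keeps all intermediate orientations $p$-edge-connected.
If $D$ has a tight vertex, then the sequence can be chosen to be monotone and to end with edge-connectivity exactly $k$.
\end{proposition}

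\begin{proposition}
\label{prop:lower}
Let $H$ be a $p$-edge-connected directed graph that has no $k$-edge-connected subgraph with at least two vertices.
Let $U$ be tight in $H$.
Then one can find in polynomial time a vertex $y\in U$, a reserve $C$ in $H[U]$, and a set $B$ of at most $p(|U|-1)$ edges of $H[U]$ such that $H-C-B$ is $p$-edge-connected and $y$ is tight in it.
\end{proposition}

Theorem~\ref{thm:floor}(a) is Proposition~\ref{prop:flip} with $C=\emptyset$.
Theorem~\ref{thm:main} follows from the two propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p:=\lambda(D)<k$.

Suppose that $D[S]$ is $k$-edge-connected for some $S$ with $|S|\ge2$.
Then $S\ne V$, and contracting $S$ gives a smaller $2k$-edge-connected graph.
As long as no edge inside $S$ is flipped, every set that splits $S$ has at least $k$ leaving edges.
Hence a monotone sequence for the contracted orientation that ends at edge-connectivity $k$ is also such a sequence for $D$, and we are done by induction.
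Such a set $S$ can be found, if it exists, by recursively dividing the vertex set along cuts with fewer than $k$ leaving edges.
We therefore assume that there is none.

Let $U_1$ be a tight set.
Then $U_2:=V-U_1$ is tight as well.
Apply Proposition~\ref{prop:lower} to $D$ and $U_1$, obtaining $y_1,C_1,B_1$.
Apply it again to $D-C_1-B_1$ and $U_2$, obtaining $y_2,C_2,B_2$.
The graph $H:=D-C_1-B_1-C_2-B_2$ is $p$-edge-connected, and both $y_1$ and $y_2$ are tight in it.
Let $t_i$ be the value of $C_i$.

For each $i\in\{1,2\}$, we construct a monotone sequence.
Suppose that $\delta^+_H(y_i)=p$; the case $\delta^-_H(y_i)=p$ is symmetric.
First flip, in any order, the edges of $C_i\cup B_i$ that leave $y_i$.
Each cycle of $C_i$ contains at most one of them, so there are at most $t_i+p(|U_i|-1)$ such edges.
Every orientation that occurs contains $H$ and agrees with $D$ on the cut between $U_1$ and $U_2$.
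Thus the edge-connectivity stays exactly $p$.

In the resulting orientation $D'$, the vertex $y_i$ is tight.
Moreover, $C_{3-i}$ is a reserve in $D'$, and $D'-C_{3-i}$ contains $H$.
Proposition~\ref{prop:flip} now completes the monotone sequence, and its total length $\ell_i$ satisfies
\[
\ell_i\le t_i+p(|U_i|-1)+(k-p/2)(n-1)-t_{3-i}.
\]
In the sum of the two bounds, $t_1$ and $t_2$ cancel:
\[
\ell_1+\ell_2\le p(n-2)+(2k-p)(n-1)=2k(n-1)-p.
\]
Hence the shorter of the two sequences has length at most $k(n-1)$.
\end{proof}

Section~\ref{sec:trails} constructs the decomposition.
Proposition~\ref{prop:flip} is proved in Sections~\ref{sec:select} and~\ref{sec:order}, and Proposition~\ref{prop:lower} in Section~\ref{sec:tight}.

\subsection{Decomposition into Trails}
\label{sec:trails}

The idea is to carry out Mader's reduction and to record the trail that each new edge represents.

\begin{lemma}
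\label{lem:trails}
Let $q\ge0$, let $H$ be a $q$-edge-connected directed graph on $V$, and let $\emptyset\ne Z\subsetneq V$.
One can find in polynomial time
an ordering $v_1,\dots,v_n$ of $V$ with $v_1\in Z$ and $v_2\notin Z$,
a partition $\PP=\PP_1\cup\dots\cup\PP_n$ of the edges of $H$ into trails,
and families $\QQ_2,\dots,\QQ_n$, each consisting of edge-disjoint trails,
with the following properties, where $V_j:=\{v_1,\dots,v_j\}$.
\begin{description}
\item[(T1)] Each trail in $\PP_j$ or $\QQ_j$ has both ends in $V_j$ and no inner vertex in $V_j$.
\item[(T2)] Each trail in $\QQ_j$ is a subtrail of a trail in $\PP_1\cup\dots\cup\PP_{j-1}$.
If $X$ splits $V_j$, then at least $q$ trails in $\QQ_j$ start in $X$ and end outside $X$.
\item[(T3)] $\sum_{P\in\PP}(|P|-1)=q(n-1)$.
\item[(T4)] For $\emptyset\ne X\subsetneq V$, the trails in $\PP$ whose two ends are on the same side of $X$ contain in total at least $q$ edges entering $X$.
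\item[(T5)] If $\delta^+_H(Z)=q$, then every edge leaving $Z$ lies on a trail in $\PP_1$.
\end{description}
\end{lemma}

\begin{proof}
We regard a family of trails as a directed graph, in which each trail is an edge from its first vertex to its last.
Let $V_n:=V$, and let $\RR_n$ consist of the single edges of $H$.
For $j=n,\dots,2$, suppose that $\RR_j$ is a $q$-edge-connected graph on a $j$-element set $V_j$ that is split by $Z$.

Choose a minimally $q$-edge-connected spanning subgraph $\QQ_j$ of $\RR_j$, and put $\PP_j:=\RR_j-\QQ_j$.
Next, choose a vertex $v_j$ of in-degree and out-degree $q$ in $\QQ_j$.
If $j\ge3$, then at most one of $V_j\cap Z$ and $V_j-Z$ is a singleton, and we choose $v_j$ outside that singleton, using Theorem~\ref{thm:mader}(a) and the remark after it.
If $j=2$, then both vertices qualify, and we take the one outside $Z$.
Split off $v_j$ in $\QQ_j$ by Theorem~\ref{thm:mader}(b), concatenating each of the $q$ pairs of trails.
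The result is the family $\RR_{j-1}$ on $V_{j-1}:=V_j-v_j$.
At the end, put $\PP_1:=\RR_1$.

Properties (T1) and (T2) follow from the construction.
Property (T3) holds because we performed $q(n-1)$ concatenations.

For (T4), note that a trail with both ends on the same side of $X$ enters $X$ as often as it leaves $X$.
Hence we may replace $X$ by its complement, and assume that $v_1\notin X$.
Let $j\ge2$ be the least index with $v_j\in X$.
By (T2) applied to $V-X$, the trails in $\QQ_j$ contain at least $q$ edges entering $X$.
These edges lie on trails in $\PP_1\cup\dots\cup\PP_{j-1}$, whose ends are in $V_{j-1}$ and hence outside $X$.

For (T5), the $q$ trails in $\QQ_2$ from $v_1$ to $v_2$ use all $q$ edges leaving $Z$, and they are subtrails of trails in $\PP_1$.
\end{proof}

\subsection{Selecting the Trails}
\label{sec:select}

In this subsection and the next, $D$, $C$, and $t$ are as in Proposition~\ref{prop:flip}.
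Let $y$ be a tight vertex of $D$ if there is one, and an arbitrary vertex otherwise.
In the first case, we may assume that $\delta^+_D(y)=p$, since reversing all edges does not affect the statement.
Apply Lemma~\ref{lem:trails} with $H=D-C$, $q=p$, and $Z=\{y\}$, so that $v_1=y$.

By~\eqref{eq:reverse}, reversing a trail has the same effect on all cuts as flipping one edge between its ends.
For this reason, we can look for the target orientation among those that reverse only whole trails.

\begin{lemma}
\label{lem:select}
One can find in polynomial time a family $\Sel\subseteq\PP$ of non-closed trails such that reversing all of them makes $D$ $k$-edge-connected, and
\[
\sum_{P\in\Sel}|P|\le(k-p/2)(n-1)-t.
\]
\end{lemma}

\begin{proof}
Let $T$ be the directed graph on $V$ whose edges are the non-closed trails in $\PP$.
By~\eqref{eq:reverse}, a vector $z\in\{0,1\}^T$ describes a family whose reversal makes $D$ $k$-edge-connected if and only if
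\begin{equation}
\label{eq:LP}
\delta^+_D(X)-z(\Delta^+_T(X))+z(\Delta^-_T(X))\ge k\qquad(\emptyset\ne X\subsetneq V).
\end{equation}
By Theorem~\ref{thm:EG}, it suffices to give a solution $z\in[0,1]^T$ of~\eqref{eq:LP} whose cost $\sum_P|P|z_P$ is at most the claimed bound.

Let $F_1,\dots,F_{2(k-p)}$ be the forests in the reserve $C$.
For $i=1,\dots,2(k-p)$ in turn, enlarge $F_i$ by edges of $T$ that have not been used so far, until no more can be added without creating an undirected cycle.
Let $T'$ be the set of all added edges.
Then $|T'|\le2(k-p)(n-1)-2t$.
Put $z_P:=\frac12$ for $P\in T'$, and $z_P:=0$ for all other trails.
By (T3), the cost is
\[
\frac12\Bigl(|T'|+\sum_{P\in T'}(|P|-1)\Bigr)\le\frac12\bigl(2(k-p)(n-1)-2t+p(n-1)\bigr)=(k-p/2)(n-1)-t.
\]

It remains to verify~\eqref{eq:LP} for a fixed $X$.
Its left-hand side equals
\[
\delta^+_C(X)+\sum_{P\in\PP}\bigl((1-z_P)\,\delta^+_P(X)+z_P\,\delta^-_P(X)\bigr),
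\]
and all these terms are non-negative.
The term of $C$ is exactly half the number of its edges in the cut.
The same is true for each trail in $T'$, and for each trail with both ends on the same side of $X$.
If there are no other trails, then the total is $\delta_G(X)/2\ge k$.

Otherwise, $X$ separates the ends of some edge of $T-T'$.
Every enlarged forest $F_i$ connects these two ends, so it has an edge crossing the cut.
Each of these $2(k-p)$ distinct edges is an edge of $C$ or a trail in $T'$ whose ends are separated by $X$, and so it accounts for at least $\frac12$.
The trails with both ends on the same side of $X$ contribute at least another $p$ by (T4).
The total is therefore at least $(k-p)+p=k$.
\end{proof}

\subsection{Ordering the Flips (Proof of Proposition~\ref{prop:flip})}
\label{sec:order}

Let $\Sel$ be as in Lemma~\ref{lem:select}, and let $D^*$ be the $k$-edge-connected orientation obtained by reversing its trails.
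The trails in $\PP_1$ are closed, so none of them is in $\Sel$.
If $y$ is tight, let $\Sel'$ consist of the trails in $\Sel$ that end at $y$.
Otherwise, let $\Sel':=\emptyset$.

In the \emph{first phase}, for $j=n,n-1,\dots,2$, we reverse the trails in $(\Sel-\Sel')\cap\PP_j$ one after another.
Within each trail, we flip the edges from the last to the first.

\begin{lemma}
\label{lem:first}
Every orientation in the first phase is $p$-edge-connected.
If $y$ is tight in $D$, then each of them has edge-connectivity exactly $p$.
\end{lemma}

\begin{proof}
Consider a moment at which a final subtrail of some $P\in\PP_j$ has been reversed.
Let $X$ be a non-empty subset of $V-y$.
We show that at least $p$ edges leave $X$ and at least $p$ edges enter it.

\medskip
\noindent\textbf{Case 1:} $X\cap V_j\ne\emptyset$.
Then both $X$ and $V-X$ split $V_j$.
By (T2), the trails in $\QQ_j$ supply $p$ edges in each direction, and none of their edges has been flipped yet.

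\medskip
\noindent\textbf{Case 2:} $X\cap V_j=\emptyset$.
Let $\tilde D$ be the orientation just before the first flip on $P$.
It arises from $D$ by reversing whole trails, so $\delta^-_{\tilde D}(X)\ge p$ by (T4).
Every trail in $\Sel$ that is not yet reversed in $\tilde D$ ends in $V_j$, because it ends at $y$ or belongs to $\PP_2\cup\dots\cup\PP_j$.
By~\eqref{eq:reverse}, reversing such a trail does not increase $\delta^+(X)$.
Hence $\delta^+_{\tilde D}(X)\ge\delta^+_{D^*}(X)\ge k$.
The reversed part of $P$ also ends outside $X$.
Its reversal therefore lowers $\delta^+(X)$ by at most one and does not lower $\delta^-(X)$.
Since $k-1\ge p$, both values are at least $p$.

\medskip
Suppose now that $\delta^+_D(y)=p$.
As $D-C$ is $p$-edge-connected, we also have $\delta^+_{D-C}(y)=p$.
By (T5), no trail in $\Sel$ contains an edge leaving $y$.
So the trails in $\Sel-\Sel'$ avoid $y$, and $y$ stays tight.
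\end{proof}

If $y$ is not tight, the first phase ends at $D^*$ and we are done.
If $y$ is tight, only the trails in $\Sel'$ remain to be reversed.
The following lemma provides the \emph{second phase}.

\begin{lemma}
\label{lem:second}
Let $D'$ be an orientation with $\lambda(D')\le k$.
Let $F$ be a union of edge-disjoint trails in $D'$ that all end at $y$, and suppose that reversing $F$ gives a $k$-edge-connected orientation $D^*$.
Then one can find in polynomial time a monotone sequence of flips of distinct edges of $F$ that ends with edge-connectivity $k$.
\end{lemma}

\begin{proof}
We use induction on $|F|$.
Let $\mu:=\lambda(D')$; there is nothing to prove if $\mu=k$.
For $\emptyset\ne X\subseteq V-y$, let $s(X)$ be the number of the given trails that start in $X$.
By~\eqref{eq:reverse},
\begin{equation}
\label{eq:onesided}
\delta^+_{D'}(X)=\delta^+_{D^*}(X)+s(X)\ge k,\qquad
\delta^-_{D'}(X)=\delta^-_{D^*}(X)-s(X).
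\end{equation}
As $\mu<k$, the family $\ZZ$ of non-empty sets $X\subseteq V-y$ with $\delta^-_{D'}(X)=\mu$ is non-empty, and $s(X)\ge1$ for all $X\in\ZZ$.

\medskip
\noindent\textbf{Case 1:} The members of $\ZZ$ have a common vertex.
By Lemma~\ref{lem:uncross}, their intersection belongs to $\ZZ$, so one of the trails starts in it.
Flip the first edge of this trail.
That edge enters no member of $\ZZ$, so $\delta^-(X)\ge\mu$ still holds for all non-empty $X\subseteq V-y$.
The rest of $F$ is again a union of trails ending at $y$, so $\delta^+(X)\ge k$ still holds by~\eqref{eq:onesided}.
Thus the new edge-connectivity is $\mu$ or $\mu+1$, and we apply induction.

\medskip
\noindent\textbf{Case 2:} The members of $\ZZ$ have no common vertex.
Take any of the trails, and flip its edges from the last to the first.
At each moment, the reversed part is a trail from some vertex $w$ to $y$.
For non-empty $X\subseteq V-y$, we then have $\delta^+(X)\ge k-1\ge\mu$ and $\delta^-(X)=\delta^-_{D'}(X)+\chi_X(w)$.
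Some member of $\ZZ$ avoids $w$, so the edge-connectivity is exactly $\mu$ throughout.
We apply induction to the remaining trails.

\medskip
For each vertex $v\ne y$, one minimum cut computation between $y$ and $v$ decides whether $v$ lies in every member of $\ZZ$ after the following preparation: compute a minimal member of $\ZZ$, and test for each of its vertices $v$ whether some member of $\ZZ$ avoids both $y$ and $v$.
Thus the two cases can be distinguished in polynomial time.
\end{proof}

The two phases together are monotone, and they flip only edges of trails in $\Sel$, each at most once.
With Lemma~\ref{lem:select}, this proves Proposition~\ref{prop:flip}.
\qed

\subsection{Making a Vertex Tight (Proof of Proposition~\ref{prop:lower})}
\label{sec:tight}

We shrink the tight set $U$ to a single vertex by deleting edges inside it.
Whenever the induced subgraph is more than $p$-edge-connected, we delete a whole cycle; otherwise we delete single edges.
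The next two lemmas justify these two operations.

\begin{lemma}
\label{lem:cycle}
Let $H$ be a $q$-edge-connected directed graph with $q\ge1$, and let $\delta^+_H(Z)=q$.
Then one can find in polynomial time a directed cycle $K$ that contains an edge leaving $Z$ such that $H-K$ is $(q-1)$-edge-connected.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:trails} to $H$ and $Z$, where $n$ now denotes the number of vertices of $H$.
Let $e$ be an edge leaving $Z$.
By (T5), it lies on a closed trail $W_1\in\PP_1$, which we regard as a cyclic sequence.
By (T1), $W_1$ visits $v_1$ once.
For $j=2,\dots,n$, cut $W_{j-1}$ at its visits to $v_j$ into closed trails, and let $W_j$ be the one that contains $e$.
If $W_{j-1}$ visits $v_j$ at most once, this means $W_j=W_{j-1}$.
Then $K:=W_n$ visits each vertex at most once, so it is a directed cycle through $e$.

Let $X$ be a non-empty set avoiding $v_1$, and let $j$ be the least index with $v_j\in X$.
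By (T2), at least $q$ trails in $\QQ_j$ start at $v_j$ and end outside $X$.
Each of them is a subtrail of a trail in $\PP$ and has no inner vertex in $V_j$.
Since $W_j$ was obtained from $W_1$ by cutting only at vertices of $V_j$, each of them is either contained in $W_j$ or edge-disjoint from it.
Now $W_j$ has at most one edge leaving $v_j$.
Hence at least $q-1$ of these trails are edge-disjoint from $W_j\supseteq K$, and $\delta^+_{H-K}(X)\ge q-1$.
The same argument for the trails ending at $v_j$ gives $\delta^-_{H-K}(X)\ge q-1$.
\end{proof}

\begin{lemma}
\label{lem:edge}
Let $H$ be $p$-edge-connected, and let $Y$ be an inclusionwise minimal tight set.
\begin{enumerate}
\item[(a)] If $Z$ splits $Y$, then $H$ has an edge from $Y\cap Z$ to $Y-Z$.
\item[(b)] For every edge $e$ of $H[Y]$, the graph $H-e$ is $p$-edge-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If there is no such edge, then $\delta^+_H(Y\cap Z)\le\delta^+_H(Y)$ and $\delta^-_H(Y-Z)\le\delta^-_H(Y)$.
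So one of $Y\cap Z$ and $Y-Z$ is tight, which contradicts the minimality of $Y$.

(b) By symmetry, assume that $\delta^+_H(Y)=p$.
Suppose that $e$ leaves a set $X$ with $\delta^+_H(X)=p$.
If $X\cup Y=V$, then $V-X$ is a tight proper subset of $Y$.
Otherwise, $X\cap Y$ is a tight proper subset of $Y$ by Lemma~\ref{lem:uncross}.
Both are impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We work in rounds and write $H$ for the current graph.
We keep $H$ $p$-edge-connected, and we keep a tight set $Y\subseteq U$.
Initially, $Y=U$ and $C=B=\emptyset$.
While $|Y|\ge2$, we perform the following round.

\begin{enumerate}
\item Let $h:=\lambda(H[Y])$, and choose $\emptyset\ne Z\subsetneq Y$ with $\delta^+_{H[Y]}(Z)=h$.
By hypothesis, $h<k$.

\item If $h>p$, apply Lemma~\ref{lem:cycle} to $H[Y]$ and $Z$ a total of $h-p$ times, each time moving the cycle from $H$ to $C$.
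Each application lowers both $\lambda(H[Y])$ and $\delta^+_{H[Y]}(Z)$ by exactly one.
On each of these cycles, \emph{mark} one edge from $Z$ to $Y-Z$ and one edge from $Y-Z$ to $Z$.

\item Replace $Y$ by an inclusionwise minimal tight subset of $Y$.
If $Z$ does not split $Y$, end the round.
Otherwise, move an edge from $Y\cap Z$ to $Y-Z$ out of $H$ and into $B$, and repeat Step~3.
\end{enumerate}

When Step~2 deletes cycles, $H[Y]$ stays $p$-edge-connected, and the sets that do not split $Y$ are unaffected.
Hence $H$ stays $p$-edge-connected and $Y$ stays tight.
In Step~3, the required edge exists and can be deleted by Lemma~\ref{lem:edge}.

After Step~2, at most $p$ edges go from $Z$ to $Y-Z$, so a round adds at most $p$ edges to $B$.
At the end of a round, the new set $Y$ lies on one side of the cut chosen in Step~1, so it is strictly smaller than before.
There are therefore at most $|U|-1$ rounds, and $|B|\le p(|U|-1)$.
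The process ends with a tight set $Y=\{y\}$.

It remains to show that $C$ is a reserve.
If $C$ consists of $t$ cycles, then $2t$ edges are marked, and at most $2(k-p)$ of them are marked in any one round.
Distribute them into $2(k-p)$ classes, each containing at most one edge from each round.
Suppose that a class contains an undirected cycle, and consider the edge of this cycle that was marked first.
It crosses the cut chosen in its round, while all the other edges of the cycle have both endpoints on one and the same side of that cut.
This is impossible, so every class is a forest.

Minimum cuts and minimal tight subsets can be found by maximum flow computations, so the procedure runs in polynomial time.
\end{proof}

This completes the proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:floor}(a).

\section{Proof of Theorem~\ref{thm:floor}(b)}
\label{sec:lower}

For $p=0$, we use the example given after Theorem~\ref{thm:main}.
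Let $p\ge1$, and put $q:=2k-p$ and $m:=n-1$.
Note that $q>p$.
The vertices of $D$ are $r,u_1,\dots,u_m$.
There are $p$ edges from $r$ to $u_1$, and further edges $e_1,\dots,e_{qm}$.
The tail of $e_s$ is $u_{\lceil s/q\rceil}$.
Its head is $u_{1+\lceil s/p\rceil}$ if $s\le p(m-1)$, and $r$ otherwise.
Every $u_i$ has in-degree $p$ and out-degree $q$, and all edges of $D-r$ go from a smaller index to a larger one.

Let $X$ be a non-empty set avoiding $r$.
All $p$ edges entering the vertex of $X$ with the least index come from outside $X$.
Hence
\[
\delta^-_D(X)\ge p\qquad\text{and}\qquad\delta^+_D(X)=\delta^-_D(X)+(q-p)|X|.
\]
It follows that $\lambda(D)=p$, and that the underlying graph $G$ has $\delta_G(X)\ge p+q=2k$.

Each $u_i$ has degree $2k$ in $G$, so its in-degree and out-degree are equal in every $k$-edge-connected orientation.
Such an orientation therefore reverses at least $(q-p)|X|/2$ edges of $\Delta^+_D(X)$.

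Put $i_0:=m$ and $i_{j+1}:=\lfloor p(i_j-1)/q\rfloor$, and let $J$ be the first index with $i_J=0$.
Since $i_{j+1}<(p/q)i_j$ and $q/p\ge 1+2/k$, we have $J=O(k\log n)$.
For $j<J$, let $X_j:=\{u_1,\dots,u_{i_j}\}$.
An edge $e_s$ with its tail in $X_{j+1}$ has $s\le qi_{j+1}\le p(i_j-1)$, so its head is in $X_j$.
Thus the sets $\Delta^+_D(X_j)$ are pairwise disjoint, and at least $(q-p)S/2$ edges must be reversed, where $S:=\sum_{j<J}i_j$.
From $i_{j+1}\ge(p/q)i_j-2$, we get $S-m\ge(p/q)S-2J$.
Therefore
\[
\frac{(q-p)S}{2}\ge\frac q2\,(m-2J)=(k-p/2)(n-1)-O(k^2\log n),
\]
as required.
\qed

\section{Concluding Remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} shows that, in the worst case over graphs on $|V|$ vertices, monotonicity costs nothing: with or without it, the number of flips needed is exactly $k(|V|-1)$.
Unlike the argument in~\cite{Ito}, ours does not give an independent proof of Nash-Williams' theorem, since it relies on the theorem of Edmonds and Giles.

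We do not know whether the finer bound $(k-p/2)(|V|-1)$ of Theorem~\ref{thm:floor} can always be achieved by a monotone sequence.
Our results give this when $p=0$, when $p=k-1$, and when the initial orientation has a tight vertex.
The complexity of finding a shortest monotone sequence for a given orientation is not settled here.
It would also be interesting to know whether the diameter of $\GG_k(G)$ is $O(|E|)$ for the $(2k+1)$-edge-connected graphs treated in~\cite{Kobayashi}, and whether a linear bound holds for hypergraphs~\cite{MPS}.

\end{document}
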